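\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Circle actions with sum-free weights]
{On symplectic circle actions with sum-free weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the circle acts symplectically, with a fixed point, on a closed
connected symplectic $2n$-manifold $M$. We prove that if no weight is the sum
of two weights, then the action is Hamiltonian and $M$ has the Betti numbers
of $(P^1)^n$. Conversely, every relation $a+b=c$ among positive integers occurs
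in a non-Hamiltonian action whose only weights are $\pm a,\pm b,\pm c$. This
determines all sets of weights, and all sets of stabilizers, for which the
theorem of Tolman and Weitsman on semifree actions remains true.
\end{abstract}

\maketitle

\section{Introduction}

Consider a circle action on a closed, connected symplectic manifold
$(M^{2n},\omega)$ which preserves $\omega$. We do not require it to be
effective. It is {\bf Hamiltonian} if the contraction of $\omega$ with the
generating vector field is exact. The tangent space at a fixed point $p$ is a
sum of $n$ complex lines, on which the circle acts with integer {\bf weights}
$w_{p,1},\dots,w_{p,n}$. Write
$$W_p=\{|w_{p,1}|,\dots,|w_{p,n}|\},\qquad W=\bigcup_{p\in M^{S^1}}W_p .$$
The fixed points are isolated exactly when $0\notin W$.

One would like to know when the presence of a fixed point forces the action to
be Hamiltonian. It does for K\"ahler manifolds \cite{frankel} and in dimension
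four, but McDuff found a six-dimensional counterexample with fixed tori
\cite{mcduff}. Tolman and Weitsman \cite{TW} proved that it does for semifree
actions with isolated fixed points, where $W=\{1\}$. Feldman \cite{feldman} and
Li \cite{li} later approached the problem through the Todd genus. Some
condition on the weights is needed: Tolman \cite{tolman} built a
non-Hamiltonian action with $32$ fixed points, whose weights are
$\pm(1,1,-2)$. Jang and Tolman \cite{JT} then reduced the number of fixed
points.

The semifree hypothesis has been relaxed in several ways. Godinho
\cite{godinho} and Fanoe \cite{fanoe} treated classes of actions in dimension
six. Jang \cite{jang} collects all the weights in a multiset, giving each
integer the largest multiplicity that it has at any one fixed point. He proves
that the action is Hamiltonian if no odd number of members of this multiset add
up to zero. He shows that it is enough to exclude sums of three members when
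$n=3$, or when $n\le5$ and all fixed points have the same weights up to sign,
and he asks whether this is always enough. If only the set $W$ is known, the
criterion on odd sums applies in all dimensions only when the elements of $W$
are all divisible by exactly the same power of $2$. For example, it does not
cover $W=\{1,4\}$ or $W=\{2,3\}$.

Here we find the exact condition on $W$. A set of integers is {\bf sum-free} if
it contains no $a,b,c$ with $a+b=c$, where $a=b$ is allowed. Such a set does
not contain $0$. Examples are the odd numbers, the numbers congruent to $\pm1$
modulo $5$, and the intervals $\{m,\dots,2m-1\}$.

\begin{Theorem}\label{main}
Suppose that a symplectic circle action on a closed, connected symplectic
manifold $M^{2n}$ has a fixed point, and that $W$ is sum-free. Then the action
is Hamiltonian. It has exactly $2^n$ fixed points, and $M$ has the integral
cohomology groups and the Pontryagin numbers of $(P^1)^n$.

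More generally, these conclusions hold whenever the fixed point set is finite
and nonempty, unless there are positive integers $a,b$ and fixed points $p,q$
(with $a=b$ and $p=q$ allowed) such that
\begin{equation}\label{linked}
\{a,\,a+b\}\subset W_p\qquad\text{and}\qquad\{b,\,a+b\}\subset W_q .
\end{equation}
\end{Theorem}

The proof, in Section 3, records the weights in a polynomial and uses
equivariant $K$-theory to show that this polynomial is constant.

Our second result shows that no relation $a+b=c$ can be tolerated. Tolman's
example has the weights of the case $a=b=1$.

\begin{Theorem}\label{examples}
For every pair of integers $(a,b)\ne(0,0)$ there is a closed, connected
symplectic six-manifold with a non-Hamiltonian symplectic circle action which
has fixed points, and whose weights at each fixed point are $(a,b,-a-b)$ or
$(-a,-b,a+b)$. Every finite stabilizer has order $|a|$, $|b|$, $|a+b|$ or
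$\gcd(a,b)$.
\end{Theorem}

The construction is given in Section 4. Together, the two theorems give the
following classification. The theorem of \cite{TW} is the case $A=\{1\}$.

\begin{Corollary}\label{classification}
Let $A$ be a set of positive integers and let $n\ge3$. Consider symplectic
circle actions with finite, nonempty fixed point set on closed, connected
symplectic $2n$-manifolds.
\begin{enumerate}
\item All such actions with $W\subset A$ are Hamiltonian if and only if $A$ is
sum-free.
\item All such actions whose finite stabilizers have their orders in $A$ are
Hamiltonian if and only if there are no $a,b\in A$ with $a+b\in A$ and
$\gcd(a,b)\in A$.
\end{enumerate}
\end{Corollary}

When the weights are the same up to sign at all fixed points, we also recover
the fixed point data.

\begin{Corollary}\label{uniform}
In Theorem \ref{main}, suppose that the weights at every fixed point are
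$\pm a_1,\dots,\pm a_n$, where the $a_i$ are positive and form a sum-free set.
Let the circle rotate the factors of $(P^1)^n$ with speeds $a_1,\dots,a_n$.
Then there is a weight-preserving bijection between the fixed points of $M$ and
those of $(P^1)^n$. In particular, the two manifolds have the same Chern
numbers.
\end{Corollary}

In the semifree case, Hattori \cite{hattori} identified the cohomology ring of
$M$ with that of $(P^1)^n$, and Tolman and Weitsman did the same equivariantly.
In Section 5 we show that modulo $2$ this requires only that the weights be
odd.

\begin{Theorem}\label{ring}
Suppose that a symplectic circle action on a closed, connected symplectic
manifold $M^{2n}$ has a fixed point, and that all its weights are odd. Then, as
a graded algebra over $H^*(BS^1;\F_2)=\F_2[x]$,
$$H^*_{S^1}(M;\F_2)\cong\F_2[x,u_1,\dots,u_n]/(u_i^2-xu_i),\qquad \deg u_i=2,$$
and the total equivariant Chern class reduces to $(1+x)^n$. In particular, the
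rings $H^*(M;\F_2)$ and $H^*((P^1)^n;\F_2)$ are isomorphic.
\end{Theorem}

\begin{Remark}
If the fixed points are isolated, then $-w$ is a weight whenever $w$ is
\cite{hattori2}. So Theorem \ref{main} answers Jang's question affirmatively in
every dimension if a weight may be used twice in a sum of three. With his
convention on multiplicities, it does so provided that no single fixed point
has two weights of ratio $\pm2$. We do not settle the remaining case. There the
count of fixed points can fail, as is shown by the action on $P^2$ with weights
$(1,2)$, $(-1,1)$, $(-2,-1)$.
\end{Remark}

\section{Equivariant $K$-theory}

This section states the form of the index theorem that we need. A symplectic
circle action preserves some compatible almost complex structure, and the
weights do not depend on its choice. If $E$ is an equivariant complex vector
bundle, let $E_p(t)\in\Z[t,t^{-1}]$ denote the character of its fibre over a
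fixed point $p$.

\begin{Proposition}[Atiyah--Bott, Atiyah--Segal \cite{AB,AS}]\label{index}
Let the circle act with isolated fixed points on a closed almost complex
manifold $M^{2n}$, preserving the almost complex structure. For every
equivariant complex vector bundle $E$, the rational function
$$\sum_{p\in M^{S^1}}\frac{E_p(t)}{\prod_{i=1}^n(1-t^{w_{p,i}})}$$
belongs to $\Z[t,t^{-1}]$.
\end{Proposition}

Up to sign, this function is the equivariant index of the
$\operatorname{Spin}^c$ Dirac operator twisted by $E\otimes\Lambda^nT^*M$. We
will apply the proposition to all tensor bundles of $M$ at once.

\begin{Lemma}\label{laurent}
Let $M$ be as in Proposition \ref{index}. For every $h\in\C[t,t^{-1}]$,
$$\sum_{p\in M^{S^1}}\ \prod_{i=1}^n\frac{h(t^{w_{p,i}})}{1-t^{w_{p,i}}}
\ \in\ \C[t,t^{-1}].$$
\end{Lemma}

\begin{proof}
The product $h(t_1)\cdots h(t_n)$ is a symmetric Laurent polynomial. Hence it
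is a complex linear combination of monomials
$\sigma_1^{k_1}\cdots\sigma_n^{k_n}$ in the elementary symmetric functions,
with $k_1,\dots,k_{n-1}\ge0$ and $k_n\in\Z$. After the substitution
$t_i=t^{w_{p,i}}$, such a monomial becomes $E_p(t)$ for the bundle
$E=\bigotimes_j(\Lambda^jTM)^{\otimes k_j}$. Now apply
Proposition \ref{index}.
\end{proof}

Drawing conclusions from the cancellation of poles at roots of unity is a
classical technique, due to Atiyah and Hirzebruch \cite{AH} and Kosniowski
\cite{kos}, and used in \cite{hattori2,li,jang}. Our argument exploits the
freedom to choose $h$ by interpolation.

\section{Sum-free weights: Proof of Theorem \ref{main}}

As in \cite{TW}, we count the fixed points of each index, and then appeal to
the following facts.

\begin{Proposition}\label{facts}
Consider a symplectic circle action with isolated fixed points on a closed,
connected symplectic manifold $M$. Let $N_k$ be the number of fixed points with
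exactly $k$ negative weights.
\begin{enumerate}
\item {\rm(McDuff \cite{mcduff}; see \cite[Section 3]{TW})} If $N_0>0$, the
action is Hamiltonian.
\item {\rm(Frankel \cite{frankel})} If the action is Hamiltonian, then
$H^{2k}(M;\Z)$ is free of rank $N_k$, and the odd cohomology vanishes.
\end{enumerate}
\end{Proposition}

Take indeterminates $X_1,X_2,\dots$, and put $X_{-a}=-X_a$ for $a>0$. The
{\bf weight polynomial} of an action with isolated fixed points is
$$Q=\sum_{p\in M^{S^1}}\ \prod_{i=1}^n\bigl(1+X_{w_{p,i}}\bigr)
\ \in\ \Z[X_1,X_2,\dots].$$
Its constant term is the number of fixed points. For a product of rotating
spheres it equals $2^n$. For the action on $P^2$ mentioned in the introduction
it equals $3-X_1^2+2X_1X_2$.

\begin{Lemma}\label{top}
Let $M$ be as in Proposition \ref{index}. Suppose that $Q$ is not constant, and
let $c$ be the largest positive integer such that $X_c$ occurs in $Q$. Then
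there are positive integers $a,b$ with $a+b=c$ such that $Q$ contains a
monomial divisible by $X_aX_c$ and a monomial divisible by $X_bX_c$.
\end{Lemma}

We first derive Theorem \ref{main} and Corollary \ref{uniform} from this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
If $W$ is sum-free, then the fixed points are isolated and \eqref{linked} never
holds. So it suffices to prove the second assertion.

A monomial divisible by $X_aX_c$ can only come from a fixed point $p$ with
$\{a,c\}\subset W_p$. Thus, if \eqref{linked} never holds, Lemma \ref{top}
shows that $Q$ is the constant $N=|M^{S^1}|>0$. Setting $X_a=s$ for every $a>0$
gives
$$\sum_{k=0}^nN_k(1+s)^{n-k}(1-s)^k
=N=\frac N{2^n}\sum_{k=0}^n\binom nk(1+s)^{n-k}(1-s)^k.$$
The polynomials $(1+s)^{n-k}(1-s)^k$ are linearly independent, so
$N_k=2^{-n}N\binom nk$. In particular $N_0>0$, and the action is Hamiltonian by
Proposition \ref{facts}. The same proposition gives $N_0=1$, since $M$ is
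connected. Hence $N=2^n$ and $N_k=\binom nk$, and the cohomology groups are
those of $(P^1)^n$.

By the localization formula in equivariant cohomology
\cite[Proposition 2.1]{TW}, each Pontryagin number of $M$ has the form
$$\sum_p\frac{f(w_{p,1}^2,\dots,w_{p,n}^2)}{w_{p,1}\cdots w_{p,n}}$$
for a symmetric polynomial $f$. This is the image of the degree $n$ part of $Q$
under the linear map
$X_{a_1}\cdots X_{a_n}\mapsto f(a_1^2,\dots,a_n^2)/(a_1\cdots a_n)$. For $n>0$
it is therefore zero, as it is for $(P^1)^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
Let $m_a$ be the number of $i$ with $a_i=a$. For $k=(k_a)_{a\in W}$, let $N(k)$
be the number of fixed points at which each weight $-a$ occurs exactly $k_a$
times. We have just shown that
$$\sum_kN(k)\prod_{a\in W}(1+X_a)^{m_a-k_a}(1-X_a)^{k_a}=Q=2^n.$$
The products on the left are linearly independent, so
$N(k)=\prod_a\binom{m_a}{k_a}$. This is also the count for $(P^1)^n$. By
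localization, the weights determine the Chern numbers.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
Write
$$Q=\sum_{j=0}^mQ_jX_c^j,\qquad Q_j\in\Z[X_1,\dots,X_{c-1}],\quad
m\ge1,\quad Q_m\ne0.$$
Let $I\subset\{1,\dots,c-1\}$ be the set of $a$ such that $X_a$ occurs in
$Q_m$; it may be empty. It is enough to find $a,b\in I$ with $a+b=c$. Assume
that there are none.

Choose complex numbers $z_a$, for $a\in I$, at which $Q_m$ does not vanish. Let
$\zeta$ be a primitive $c$th root of unity. For $a,b\in I$, the equation
$\zeta^a=\zeta^{-b}$ would give $a+b=c$. Hence the $2|I|$ numbers
$\zeta^{\pm a}$, $a\in I$, are distinct, and none of them is $1$. By Lagrange
interpolation there is a polynomial $g\in\C[t]$ with
$$g(\zeta^a)=z_a-\frac{1+\zeta^a}{1-\zeta^a},\qquad g(\zeta^{-a})=0
\qquad(a\in I).$$
Define
$$F(t)=\frac{1+t}{1-t}+g(t)-g(t^{-1}).$$
Then $F(t^{-1})=-F(t)$, and $F(\zeta^a)=z_a$ for $a\in I$. The only pole of $F$
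in $\C\setminus\{0\}$ is a simple pole at $1$.

The first of these properties shows that the substitution $X_a=F(t^a)$, for
$a>0$, takes $X_w$ to $F(t^w)$ for every nonzero integer $w$. Therefore
\begin{equation}\label{subst}
\sum_{j=0}^mQ_j\bigl(F(t),\dots,F(t^{c-1})\bigr)\,F(t^c)^j
=\sum_p\prod_{i=1}^n\bigl(1+F(t^{w_{p,i}})\bigr).
\end{equation}
Since $h(t)=(1-t)(1+F(t))$ is a Laurent polynomial, Lemma \ref{laurent} shows
that the right side of \eqref{subst} has no pole at $t=\zeta$.

On the left side, the functions $F(t),\dots,F(t^{c-1})$ are regular at $\zeta$,
while $F(t^c)$ has a simple pole there. The coefficient of $F(t^c)^m$ takes the
value $Q_m(z)\ne0$ at $\zeta$. So the left side has a pole of order $m\ge1$,
which is a contradiction.
\end{proof}

\section{Non-Hamiltonian actions: Proof of Theorem \ref{examples}}

We glue two pieces along a neck. The first piece contains the fixed points. It
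is a symplectic version of Mumford's degeneration of abelian surfaces
\cite{mumford} for the hexagonal tiling, a degeneration which also appears in
recent work on complex structures on $S^6$; see \cite{engel}. The second piece
is a flat torus bundle over a surface, made symplectic as in Thurston's
examples \cite{thurston}.

Put $\xi=(a,b)$. Give $T^4=\R^2/\Z^2\times\R^2/\Z^2$ the coordinates $(s,y)$,
and abbreviate $ds_1\wedge dy_1+ds_2\wedge dy_2$ to $ds\wedge dy$. Let
$\tau\in\R/\Z$ act on $T^4$ by $y\mapsto y+\tau\xi$. Every stabilizer of this
action has order $\gcd(a,b)$. Set
$$B=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
C=36B^{-1}=12\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.$$
The {\bf neck} $K$ is the quotient of $T^4\times\R\times(0,1)$ by the
identification
$$(s,y,\psi,r)\sim(s,\,y+Cs,\,\psi+1,\,r).$$
It carries the circle action just described and, since $C$ is symmetric, the
invariant symplectic form $36\,ds\wedge dy+dr\wedge d\psi$.

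\begin{Lemma}\label{singular}
There is a symplectic six-manifold $Z$ with a symplectic circle action and an
invariant function $r\colon Z\to\R$, proper and bounded below, with the
following properties.
\begin{enumerate}
\item The set $\{r<1\}$ is connected, and $\{0<r<1\}$ is equivariantly
symplectomorphic to $K$ by a map preserving $r$.
\item There are fixed points in $\{r<1\}$, and all weights and finite
stabilizers are as in Theorem \ref{examples}.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{flat}
There are a compact connected surface $\Sigma$, with one boundary circle and a
collar $[0,1)\times\R/\Z$ with coordinates $(r,\psi)$, and a $T^4$-bundle $Y$
over the interior of $\Sigma$, with a symplectic form and a symplectic circle
action, such that the following hold.
\begin{enumerate}
\item Each fibre is $(T^4,36\,ds\wedge dy)$ with the action above.
\item The part of $Y$ over $\{0<r<1\}$ is $K$, with its form and its action.
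\end{enumerate}
\end{Lemma}

Granting these lemmas, glue $\{r<1\}\subset Z$ to $Y$ along $K$. The result is
a connected symplectic manifold $M$ with a symplectic circle action. It is
closed, because it consists of the compact sets $\{r\le\frac12\}\subset Z$ and
$Y\setminus\{r<\frac12\}$, joined along their common boundary. Its fixed
points, weights and stabilizers are as required. A fibre of $Y$ is a closed
invariant symplectic submanifold with no fixed point. A moment map on $M$ would
restrict to a moment map on this fibre with no critical point, which is
impossible. So Theorem \ref{examples} follows from the two lemmas.

\begin{proof}[Proof of Lemma \ref{singular}]
{\em The polyhedron.} Let $\langle\ ,\ \rangle$ be the standard pairing on
$\R^2$, and define a norm by
$\|m\|^2=\frac12\langle m,Bm\rangle=m_1^2+m_1m_2+m_2^2$. For this norm the
plane is tiled by the equilateral triangles with vertex sets
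\begin{equation}\label{triangles}
\{m,\,m-e_1,\,m-e_2\}\quad\text{and}\quad\{m,\,m+e_1,\,m+e_2\},
\qquad m\in\Z^2.
\end{equation}
The Voronoi cells of $\Z^2$ form the dual tiling by regular hexagons. For
$(x,\eta)\in\R^2\times\R$ and $m\in\Z^2$, put
$$r=\eta-\|B^{-1}x\|^2,\qquad
\ell_m=\eta-\langle m,x\rangle+\|m\|^2=r+\|m-B^{-1}x\|^2.$$
Let $\Delta$ be the locally finite polyhedron on which all the affine functions
$\ell_m$ are nonnegative. Equivalently,
\begin{equation}\label{Delta}
\Delta=\Bigl\{\,r\ge-\min_{m\in\Z^2}\|m-B^{-1}x\|^2\Bigr\}.
\end{equation}
At a boundary point of $\Delta$, we have $\ell_m=0$ exactly when $m$ is a
lattice point nearest to $B^{-1}x$. Hence the set of such $m$ is always
contained in one of the triples \eqref{triangles}, and these triples correspond
to the vertices of $\Delta$. The inward normal to the facet $\ell_m=0$ is
$\nu_m=(-m,1)$. For each triple $\sigma$ in \eqref{triangles}, the vectors
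$\nu_m$, $m\in\sigma$, form a basis of $\Z^3$.

{\em The toric manifold.} Let $\widetilde Z$ be the symplectic toric manifold
over $\Delta$ (see \cite{KL}); we recall its description. Give
$T^3=\R^2/\Z^2\times\R/\Z$ the coordinates $(\theta,\psi)$. In
$\Delta\times T^3$, divide the torus over each point by the subtorus generated
by those $\nu_m$ for which $\ell_m=0$. For a triple $\sigma$, write
$(\theta,\psi)=\sum_{m\in\sigma}\varphi_m\nu_m$. The functions
$$z_m=\sqrt{\ell_m/\pi}\;e^{2\pi i\varphi_m},\qquad m\in\sigma,$$
identify $U_\sigma=\{\ell_m>0\text{ for all }m\notin\sigma\}$ with an open
neighbourhood of $0$ in $\C^3$. These charts cover $\widetilde Z$. They are
smoothly compatible: on $U_\sigma\cap U_{\sigma'}$, a coordinate with
$m\in\sigma\cap\sigma'$ changes by a monomial in the phases of the nonvanishing
coordinates, and every other new coordinate is such a monomial times a smooth
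positive function. The form
$$dx\wedge d\theta+d\eta\wedge d\psi=\sum_{m\in\sigma}d\ell_m\wedge d\varphi_m$$
is the standard symplectic form in each chart.

Let the circle act by $\theta\mapsto\theta+\tau\xi$. In each chart this action
is linear, and its weights are the coefficients of $(\xi,0)$ in the basis
$\{\nu_m\}_{m\in\sigma}$. We have
\begin{align*}
(\xi,0)&=a\,\nu_{m-e_1}+b\,\nu_{m-e_2}-(a+b)\,\nu_m\\
&=-a\,\nu_{m+e_1}-b\,\nu_{m+e_2}+(a+b)\,\nu_m .
\end{align*}
So the weights, and hence the finite stabilizers, are as claimed. The origin of
each chart is a fixed point with $r<0$.

{\em The quotient.} The group $\Z^2$ acts by
$$k\cdot(x,\eta,\theta,\psi)=
\bigl(x+Bk,\ \eta+\langle k,x\rangle+\|k\|^2,\ \theta-\psi k,\ \psi\bigr).$$
This map preserves $r$, pulls $\ell_{m+k}$ back to $\ell_m$, and sends $\nu_m$
to $\nu_{m+k}$. Thus it maps $U_\sigma$ to $U_{\sigma+k}$ by the identity in
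the charts, and so it is a symplectomorphism of $\widetilde Z$. It commutes
with the circle action. Since $\Z^2$ translates $x$, it acts freely and
properly. Define
$$Z=\widetilde Z/\Gamma,\qquad\Gamma=C\Z^2 .$$
The circle preserves $x$, so passing to the quotient does not change its
stabilizers. As $B\Gamma=36\Z^2$, the coordinate $s=x/36$ descends to a map
$Z\to\R^2/\Z^2$. It now follows from \eqref{Delta} that $r$ is proper and
bounded below on $Z$, and that $\{r<1\}$ is connected.

Where $r>0$, all the $\ell_m$ are positive and nothing is collapsed. On this
region lift $\psi$ to $\R$, and put $y=\theta+\psi B^{-1}x\in\R^2/\Z^2$. Then
$y$ is $\Gamma$-invariant, and replacing $\psi$ by $\psi+1$ replaces $y$ by
$y+Cs$. Since $B$ is symmetric,
$$dx\wedge dy=dx\wedge d\theta+\langle B^{-1}x,dx\rangle\wedge d\psi,
\qquad dr=d\eta-\langle B^{-1}x,dx\rangle .$$
The symplectic form therefore equals $36\,ds\wedge dy+dr\wedge d\psi$, and the
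coordinates $(s,y,\psi,r)$ identify $\{0<r<1\}$ with $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
Let $G$ be the group of linear automorphisms of $\Z^4$ which preserve
$ds\wedge dy$ and fix the vector $(0,\xi)$. It acts on $T^4$ by equivariant
symplectomorphisms. For each symmetric integer matrix $D$ it contains
$U(D)\colon(s,y)\mapsto(s,y+Ds)$, and $U(D+D')=U(D)U(D')$. We claim that $U(D)$
is a product of commutators in $G$ whenever all entries of $D$ are divisible by
$12$.

For $P\in GL(2,\Z)$, the map $g_P(s,y)=((P^{T})^{-1}s,Py)$ preserves
$ds\wedge dy$, and
$$g_P\,U(D)\,g_P^{-1}=U(PDP^{T}).$$
Conjugating by a suitable $g_P$, we may assume in proving the claim that $\xi$
is a multiple of $e_1$. Write $[D]$ for the class of $U(D)$ in the
abelianization of $G$, and set
$$D_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
D_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
D_3=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
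P=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
For this $P$ we have $g_P\in G$, $PD_2P^T=D_2+2D_1$ and
$PD_3P^T=D_1+D_2+D_3$. Hence $2[D_1]=0$ and $[D_2]=-[D_1]$. Moreover, $U(D_3)$
lies in the subgroup $SL(2,\Z)\subset G$ acting on $(s_2,y_2)$, whose
abelianization is $\Z/12$. So $12[D_i]=0$ for $i=1,2,3$, which proves the
claim.

In particular, $U(C)$ and its inverse are products of $\gamma$ commutators in
$G$, for some $\gamma$. Let $\Sigma$ be an orientable surface of genus $\gamma$
with one boundary circle. Its fundamental group is free on generators
$\alpha_i,\beta_i$, and the boundary represents $\prod_i[\alpha_i,\beta_i]$.
Hence there is a flat $T^4$-bundle $Y$ over the interior of $\Sigma$, with
holonomy in $G$, which restricts to $K$ over a collar. Its transition functions
are locally constant with values in $G$, so the closed form $36\,ds\wedge dy$
and the circle action are defined on all of $Y$. Take the collar inside a
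longer one, and choose an area form on $\Sigma$ equal to $dr\wedge d\psi$ on
$\{r<1\}$. Adding its pull-back to $36\,ds\wedge dy$ gives the required
symplectic form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
The condition in (1) is sufficient by Theorem \ref{main}. For (2), a
non-Hamiltonian action satisfies \eqref{linked} for some $a,b,p,q$. The action
is linear near $p$ and near $q$. So it has stabilizers of orders $a$, $a+b$ and
$\gcd(a,a+b)=\gcd(a,b)$ near $p$, and of order $b$ near $q$.

Conversely, suppose that $a,b$ violate the condition in (1) or (2). Multiply
the manifold of Theorem \ref{examples} by $(P^1)^{n-3}$, rotating each sphere
with speed $a$ in case (1), and with speed $\gcd(a,b)$ in case (2). The product
action is not Hamiltonian, its fixed point set is finite and nonempty, and its
weights or stabilizers are of the permitted kind.
\end{proof}

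\section{Odd weights: Proof of Theorem \ref{ring}}

The odd numbers are sum-free. By Theorem \ref{main}, the action is Hamiltonian,
and $\binom nk$ of its $2^n$ fixed points have $k$ negative weights. We will
regard cohomology classes as $\F_2$-valued functions on the fixed point set.
This way of attaching binary codes to an action is familiar for involutions;
see \cite{KP}. Two standard results are needed.

\begin{Proposition}[Kirwan \cite{kirwan}; compare \cite{TW}]\label{basis}
Let the circle act on a closed symplectic manifold $M$ with isolated fixed
points and moment map $\mu$, whose sign is chosen so that the weights at its
minimum are positive. Then $H^*_{S^1}(M;\Z)$ is a free $\Z[x]$-module with a
basis $\{\alpha_p\}$ indexed by the fixed points, with the following property.
If $p$ has $k$ negative weights, then $\alpha_p$ has degree $2k$, its
restriction to $p$ is $x^k$ times the product of those weights, and
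$\alpha_p|_q=0$ for all $q\ne p$ with $\mu(q)\le\mu(p)$.
\end{Proposition}

\begin{Proposition}[Hattori--Yoshida \cite{HY}]\label{line}
If the circle acts on a closed manifold $M$, every class in $H^2_{S^1}(M;\Z)$
is the equivariant first Chern class of an equivariant complex line bundle.
\end{Proposition}

By Proposition \ref{basis}, $H^*_{S^1}(M;\F_2)$ is the reduction modulo $2$ of
$H^*_{S^1}(M;\Z)$. The weights are odd, so the triangular matrix
$(\alpha_p|_q)$ has nonzero diagonal modulo $2$. Restriction to the fixed
points is therefore injective with $\F_2$ coefficients. Write its image in
degree $2k$ as $R_kx^k$, where $R_k$ is a space of functions $M^{S^1}\to\F_2$.
Then
\begin{equation}\label{dims}
1\in R_k,\qquad R_jR_k\subset R_{j+k},\qquad
\dim R_k=\sum_{j\le k}\binom nj .
\end{equation}
Choose a basis $1,f_1,\dots,f_n$ of $R_1$.

\begin{Lemma}\label{cube}
The map $(f_1,\dots,f_n)\colon M^{S^1}\to\F_2^n$ is a bijection.
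\end{Lemma}

Given the lemma, the squarefree monomials in the $f_i$ are linearly independent
functions. By \eqref{dims}, those of degree at most $k$ form a basis of $R_k$.
Let $u_i$ be the class which restricts to $f_ix$. Then $u_i^2=xu_i$, and the
squarefree monomials in the $u_i$ form a basis of $H^*_{S^1}(M;\F_2)$ over
$\F_2[x]$. This is the presentation in Theorem \ref{ring}, and setting $x=0$
gives the ordinary cohomology. The total Chern class restricts to
$\prod_i(1+w_{p,i}x)\equiv(1+x)^n$ at every fixed point, so by injectivity it
equals $(1+x)^n$.

\begin{proof}[Proof of Lemma \ref{cube}]
Let $f\in R_1$. By Proposition \ref{line}, there is an equivariant line bundle
whose weight at each fixed point $p$ is congruent to $f(p)$ modulo $2$. Apply
Proposition \ref{index} to this bundle and evaluate at $t=-1$. Every
denominator becomes $2^n$, so $\sum_p(-1)^{f(p)}$ is divisible by $2^n$. The
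sum has exactly $2^n$ terms, so it vanishes unless $f$ is constant.

In particular, it vanishes for every nonzero linear combination $f$ of
$f_1,\dots,f_n$. Thus the function on $\F_2^n$ which counts the preimages of a
point has no nontrivial Fourier coefficient. It is therefore constant, and its
value is $1$.
\end{proof}

\begin{Remark}
The ring statement fails in every other characteristic. Lift the diagonal
action on $P^1\times P^1$ to $\mathcal O(2,2)$ with weights $3,1,1,-1$. Then
$P(\mathcal O\oplus\mathcal O(2,2))$ has $W=\{1,3\}$ and cohomology ring
$\Z[u_1,u_2,v]/(u_1^2,\,u_2^2,\,v^2-2u_1u_2)$. Over a field of characteristic
other than $2$, its degree two classes of square zero are the multiples of
$u_1$ and of $u_2$, and these do not span $H^2$.

Nor can ``odd'' be replaced by ``sum-free''. Rotate $P^1$ with speed $2$, and
lift the action to $\mathcal O(3)$ with weights $\pm3$. Then
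$P(\mathcal O\oplus\mathcal O(3))$ has $W=\{2,3\}$, but its intersection form
is odd.
\end{Remark}

\end{document}
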